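\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Act}{\mathsf{A}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\ph}{\mathsf{ph}}
\newcommand{\sink}{\mathsf{sink}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Approximate Synchronization in\\ Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
The synchronization value of a Markov decision process (MDP) is the supremum,
over all strategies and all $t$, of the probability of being in a target set
after exactly $t$ steps. Doyen, Massart and Shirmohammadi proved that deciding
whether the value is~$1$ is PSPACE-complete, and that approaching~$1$ may take
unbounded memory. We prove quantitative versions of both results.
(a)~The difference between~$1$ and the value can be computed to \emph{relative}
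precision $2^{-k}$ in space polynomial in $k$ and the size of the MDP.
(b)~For every $\epsilon\in(0,\frac12)$ it is PSPACE-hard to distinguish value at
least $1-\epsilon$ from value at most $\epsilon$. It is also PSPACE-hard to
distinguish sure winning from a value that is inverse-polynomially far from~$1$.
(c)~With $n$ states and least transition probability~$\eta\le\frac12$, horizon and
memory $n^{O(1)}\eta^{-(n-1)}\log(1/\epsilon)$ suffice for $\epsilon$-optimal
play. For the horizon, this is optimal up to the polynomial factor. The upper
bounds come from an explicit convergence rate for value iteration with terminal
rewards, valid in every MDP.
\end{abstract}

\section{Introduction}

A Markov decision process (MDP) and a strategy determine a probability
distribution over states at each point in time. If the MDP models one member of
a large population, these distributions describe the whole population. A basic
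control task is then to gather as much of it as possible in a target set at one
common moment. We call the supremum of the achievable fractions the
\emph{value}.

Doyen, Massart and Shirmohammadi~\cite{DMS14} introduced three qualitative
forms of this task: sure, almost-sure and limit-sure eventually synchronizing.
The last one asks whether the value is~$1$. They proved that all three are
PSPACE-complete, and that limit-sure winning needs unbounded memory. Later work
covers repeated synchronization~\cite{DMS19} and sure and almost-sure winning in
stochastic games~\cite{Doy23}. Doyen and van den Bogaard~\cite{DB22} showed that
a value below~$1$ is separated from~$1$ by a doubly exponentially small gap.
Exact quantitative questions are much harder. Deciding whether a Markov chain
ever exceeds a given mass in the target is as hard as the Positivity problem for
linear recurrences~\cite{AAOW15}. Finding an optimal first action in an MDP,
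for a horizon given in binary, is EXPTIME-complete~\cite{BKNPS19}.

We determine the complexity of approximating the value (see
Table~\ref{tab:results}). The algorithm computes the \emph{deficit} $1-\val$ to
any relative precision in polynomial space. The limit-sure problem is the
special case of testing whether the deficit is zero. The matching lower bound
holds for the coarsest nontrivial approximations, with two actions and fair
coins. A second reduction shows that all three problems of~\cite{DMS14} stay
PSPACE-hard if negative instances are promised to have an inverse polynomial
deficit. We also replace unbounded memory by explicit, nearly matching bounds.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Earlier work~\cite{DMS14,DB22} & This paper\\
\hline
In PSPACE & deciding $\val=1$ & $1-\val$ within a factor $1\pm2^{-k}$\\
\hline
PSPACE-hard & $\val=1$ vs.\ $\val\le 1-\eta^{(n+1)2^n}$
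 & $\val\ge1-\epsilon$ vs.\ $\val\le\epsilon$\\
 & & sure winning vs.\ $\val\le 1-n^{-\kappa}$\\
\hline
Horizon & & $n^{O(1)}\,\eta^{-(n-1)}\log(1/\epsilon)$\\
\hline
Memory & unbounded & $(n/\eta)^{\pm O(1)}\,\eta^{-n}\log(1/\epsilon)$\\
\hline
\end{tabular}
\smallskip
\caption{Eventually synchronizing with $n$ states and least probability $\eta$.
The last two rows give the worst case for $\epsilon$-optimal strategies.}
\label{tab:results}
\end{table}

The upper bounds rest on a result of independent interest. Schweitzer and
Federgruen proved that undiscounted value iteration is asymptotically
periodic~\cite{SF77} and approaches its limit geometrically~\cite{SF79}. For
terminal rewards we give an explicit rate, uniform in the initial vector and
free of connectivity or aperiodicity assumptions. Up to a polynomial in~$n$, the
worst MDP converges as fast as the worst Markov chain. For reachability, where
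the iteration is monotone, explicit rates and memory bounds were
known~\cite{HM18,CI12}. Like~\cite{HM18} we use end components~\cite{dA97},
and we adapt a quadratic estimate familiar from nonreversible Markov
chains~\cite{Fil91}.

The lower bounds follow Condon, Feigenbaum, Lund and Shor~\cite{CFLS97} in
deriving inapproximability from interactive proofs. They use the fingerprinting
of computations due to Lipton~\cite{Lip90} (see also~\cite{Con93}), and cycles of
prime length as in~\cite{SM73,DMS14}. Reading a counter through its residues in
logarithmic space is an idea of G\"oller and Lohrey~\cite{GL10}. What we add is a
way to store the transcript of an interactive proof in the remaining time, and
to read it back with almost no loss of probability.

\section{Markov Decision Processes and Synchronization}\label{sec:def}

\subsection{Markov decision processes}

An MDP $\M=\langle Q,\Act,\delta\rangle$ has finite sets $Q$ of states and
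$\Act$ of actions, and a distribution $\delta(q,a)$ over $Q$ for each
\emph{move} $(q,a)$. In algorithmic questions, probabilities are rationals
written in binary. Let $n=|Q|$, and let $\eta$ be the minimum of $\frac12$ and
the positive transition probabilities. A strategy maps finite histories to
distributions over actions, and is \emph{pure} if these are all Dirac. Its
\emph{memory size} is the number of modes of a transducer that implements it.
Logarithms are in base~$2$, $\norm{\cdot}$ is the maximum norm, and $O(\cdot)$
hides absolute constants.

\subsection{Values and decision problems}

Fix an initial state $q_0$ and a target $T\subseteq Q$. Let $\M^\alpha_t(T)$ be
the probability of being in $T$ after exactly $t$ steps under strategy $\alpha$,
and let
\[
\val=\sup_\alpha\,\sup_t\ \M^\alpha_t(T).
\]
Following~\cite{DMS14}, the MDP is \emph{sure winning} if $\M^\alpha_t(T)=1$
for some $\alpha$ and~$t$, \emph{almost-sure winning} if
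$\sup_t\M^\alpha_t(T)=1$ for some $\alpha$, and \emph{limit-sure winning} if
$\val=1$. Each condition implies the next. A strategy is
\emph{$\epsilon$-optimal with horizon~$t$} if $\M^\alpha_t(T)\ge\val-\epsilon$.
The \emph{gap problem} is to distinguish $\val\ge\lambda'$ from
$\val\le\lambda$, given $\M,q_0,T$ and rationals $\lambda<\lambda'$.

The Bellman operator on $\mathbb{R}^Q$ is
\[
(Fx)(q)=\max_{a\in\Act}\sum_{q'}\delta(q,a)(q')\,x(q').
\]
It is monotone and commutes with adding constants, so
$\norm{Fx-Fy}\le\norm{x-y}$. Write $x_t=F^tx_0$. If $x_0$ is the indicator
of~$T$, then $x_t(q)$ is the optimal probability of ending in $T$ from $q$ when
the \emph{remaining time} is~$t$. A pure strategy that counts down from $t$
attains it. In particular $\val=\sup_t x_t(q_0)$.

\paragraph{Remark.}
An initial distribution can be simulated by a fresh initial state. Gathering
the mass in a single state of $T$, the other variant in~\cite{DMS14}, has as its
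value the maximum over the singleton targets. Our lower bounds use singleton
targets, so the results cover that variant too.

\section{Convergence of Value Iteration}\label{sec:vi}

In this section $x_0\in[0,1]^Q$ is arbitrary. We show that the distance from
$x_t$ to the periodic trajectories of $F$ halves every
$O(n^{13}\eta^{-(n-1)})$ steps.

\paragraph{End components.}
An \emph{end component} is a set of states, each with a nonempty set of actions,
that is closed and strongly connected under these actions. The maximal ones
(MECs) are disjoint. A move is \emph{internal} if it belongs to a MEC, and
\emph{external} otherwise. A state outside all MECs is \emph{transient}. An
\emph{internal edge} is a pair $(q,q')$ with $\delta(q,a)(q')>0$ for some
internal move $(q,a)$. The \emph{period} $p$ of a MEC $C$ is the gcd of the
lengths of its cycles of internal edges. There is a map $\ph:C\to\Z_p$ that
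decreases by one along each internal edge. Its fibres are the \emph{cyclic
classes} of~$C$.

A \emph{node} is a MEC or a transient state. Let $g$ be the number of nodes,
$m$ the largest size of a MEC, and $r$ the lcm of the periods. Put
\[
H=n\,\eta^{-(g-1)},\qquad \theta=\eta^{m-1}/(4n^5).
\]

\begin{lemma}\label{lem:count}
$(i)$ From every state and under every strategy, the expected number of external
moves is at most $H$.
$(ii)$ $r^2\eta^{-(m+g-2)}\le16n^2\eta^{-(n-1)}$.
\end{lemma}

\begin{proof}
$(i)$ Every nonempty set $X$ of nodes contains a node all of whose external
moves have a successor outside $X$. Otherwise, choose for each node of $X$ an
external move that stays in $X$, and keep all internal moves. A bottom strongly
connected component of the result is an end component with an external move,
which is impossible.

Removing such nodes one at a time ranks the nodes from $1$ to $g$, so that each
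external move lowers the rank with probability at least $\eta$. Hence, after any
history, with probability at least $\eta^{g-1}$ fewer than $g$ further external
moves occur. So $jg$ or more occur with probability at most $(1-\eta^{g-1})^j$,
and the expectation is at most $g\eta^{-(g-1)}$.

$(ii)$ Fix a MEC of size $m$, and let $\mathcal P$ be the set of periods of the
other MECs. Summing over those other MECs,
\[
(n-1)-(m+g-2)=\sum_C(|C|-1)\ge\sum_{p\in\mathcal P}(p-1).
\]
Also $r\le n\prod_{p\in\mathcal P}p$ and $\eta\le\frac12$. It remains to see that
$\prod_{p\in\mathcal P}p^2/2^{p-1}\le16$. The factors exceed $1$ only for
$2\le p\le6$, and these five have product less than $16$.\qed
\end{proof}

The next lemma gives a way of moving inside a MEC that uses enough edges
reasonably often.

\begin{lemma}\label{lem:flow}
Every MEC $C$ has a memoryless randomized strategy, using only internal moves,
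whose transition matrix $P$ has a stationary distribution $\pi$ with the
following property. The \emph{heavy} edges, those with
$\pi(q)P(q,q')\ge\theta$, form a strongly connected graph on $C$ with the same
period as~$C$.
\end{lemma}

\begin{proof}
Let $k=|C|$ and $D=k\eta^{-(k-1)}$. For $u\in C$, let $\sigma_u$ play in each
state other than $u$ an internal move that has a successor closer to $u$. It
reaches $u$ within $k-1$ steps with probability at least $\eta^{k-1}$, so in
expected time at most $D-1$. Consider the following \emph{tours}, at most $2k^2$
in all, each of which ends where it starts.
\begin{itemize}
\item For each internal edge $(u,v)$: play at $u$ the internal move most likely
to lead to $v$, then follow $\sigma_u$ until at $u$. The mean duration is at
most $D$.
\item For each pair $u\ne v$: follow $\sigma_v$ from $u$ to $v$, then $\sigma_u$
back to $u$. The mean duration is at most $2D$.
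\end{itemize}
For each tour, divide the expected number of uses of $(q,a)$ by the mean
duration. Let $\varphi(q,a)$ be the average of these ratios over the tours. Put
$\pi(q)=\sum_a\varphi(q,a)>0$, and play $a$ at $q$ with probability
$\varphi(q,a)/\pi(q)$. Since tours are closed, $\pi$ is stationary. The
\emph{flow} $\pi(q)P(q,q')$ is the corresponding average for traversals of the
edge $(q,q')$.

Every nonempty proper subset of $C$ is left by some tour of the second kind. The
total flow leaving it is thus at least $1/(4k^2D)$, and one of the edges leaving
it has flow at least $1/(4k^4D)\ge\theta$. So the heavy edges form a strongly
connected graph.

Suppose some internal move has a self-loop of probability at least $\frac12$.
That loop has flow at least $1/(4k^2D)$, so it is heavy and both periods are~$1$.
Otherwise $k\ge2$, and $\sigma_u$ reaches $u$ within $k-1$ steps with
probability at least $\eta^{k-2}/2$. Indeed, a state at distance $k-1$ from $u$
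is the only one at that distance, so it moves closer with probability at least
$\frac12$. Tours of the first kind then have mean duration at most $2\eta D$,
and traverse their edge with probability at least $\eta$. Every internal edge
therefore has flow at least $1/(4k^2D)$ and is heavy.\qed
\end{proof}

\paragraph{Orbits and blocks.}
We track the remaining time modulo $r$. A \emph{position} is a pair
$(q,i)\in Q\times\Z_r$, and a move from it leads to positions $(q',i-1)$. For a
real function $y$ on positions, write $y_t=y(\cdot,t\bmod r)$. Call $y$
\emph{excessive} if $Fy_t\le y_{t+1}$ for all $t$, and an \emph{orbit} if
equality always holds.

For a MEC $C$ of period $p$ and $j\in\Z_p$, the positions $(q,i)$ with $q\in C$
and $i-\ph(q)\equiv j\pmod p$ form a \emph{block}. For fixed $i$, the states that
occur in a block form one cyclic class. Internal moves preserve blocks. Each
block is strongly connected by heavy edges, because the heavy graph has paths
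from $q$ to $q'$ of all large lengths congruent to $\ph(q)-\ph(q')$ modulo~$p$.
An excessive function is constant on each block, since the positions of the
block where it is minimal are closed under internal edges.

\begin{lemma}\label{lem:spread}
Let $y$ be an orbit with $\norm{x_{t_0}-y_{t_0}}\le e$, where $e>0$. Call a time
$t\ge t_0$ \emph{uneven} if $|x_t(q)-x_t(q')|>e/4$ for two states $q,q'$ in the
same cyclic class. There are $O(n^7/\theta)$ uneven times.
\end{lemma}

\begin{proof}
Fix a MEC, with $P$ and $\pi$ from Lemma~\ref{lem:flow}. For $t\ge t_0$, the
vector $w_t=y_t+e-x_t$ has entries in $[0,2e]$. On the MEC we have
$x_{t+1}\ge Px_t$, and $y_{t+1}(q)=y_t(q')$ along every internal edge. Hence
$0\le w_{t+1}\le Pw_t$. With the inner product and norm of $L^2(\pi)$,
\begin{align*}
\sum_{q,q'}\pi(q)P(q,q')\bigl(x_{t+1}(q)-x_t(q')\bigr)^2
&=\norm{w_{t+1}}_\pi^2+\norm{w_t}_\pi^2-2\langle w_{t+1},Pw_t\rangle_\pi\\
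&\le\norm{w_t}_\pi^2-\norm{w_{t+1}}_\pi^2 .
\end{align*}
The sum over all $t\ge t_0$ is at most $4e^2$. Call $t$ \emph{bad} if
$|x_{t+1}(q)-x_t(q')|>e/(8n^2)$ for a heavy edge $(q,q')$ of some MEC. There are
at most $256n^5/\theta$ bad times.

Two states in one cyclic class have heavy paths of equal length to a common
state. A shortest such pair of paths repeats no pair of states, so its length is
less than $n^2$. Thus a time $t\ge t_0+n^2$ can be uneven only if one of the
$n^2$ preceding times is bad.\qed
\end{proof}

\begin{lemma}\label{lem:transient}
Let $u_{t+1}=Fu_t$ and $v_{t+1}=Fv_t$ for $0\le t<W$, and let $a,b\ge0$. Suppose
$u_0-v_0\le b$ everywhere, and $u_t-v_t\le a$ on all MEC states for
$0\le t\le W$. Then $u_W-v_W\le a+bH/W$.
\end{lemma}

\begin{proof}
Start with remaining time $W$ and play optimally for $u$, until a MEC state is
reached or time runs out. Along the run, $u-v$ is a submartingale. Avoiding the
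MECs takes $W$ external moves, which has probability at most $H/W$ by
Lemma~\ref{lem:count}.\qed
\end{proof}

We now find a long stretch of even times, and compare $x_t$ with the value of an
optimal stopping problem read off from that stretch.

\begin{lemma}\label{lem:halve}
There is an integer $L=O(n^{13}\eta^{-(n-1)})$, computable from $n$ and $\eta$
and at least $r$, with the following property. If $y$ is an orbit and
$\norm{x_{t_0}-y_{t_0}}\le e$ with $e>0$, then some orbit $z$ satisfies
$\norm{x_t-z_t}\le e/2$ for all $t\ge t_0+L$.
\end{lemma}

\begin{proof}
Let $W=\lceil8H\rceil$. By Lemma~\ref{lem:spread}, there is an interval
$[t_1-W,t_1]$ without uneven times such that $t_1-W\ge t_0$ and
$t_1-t_0=O(Hn^7/\theta)$. For a block $B$, let
\[
s_B(t)=\min\{x_t(q)\mid(q,t\bmod r)\in B\},\qquad s_B=s_B(t_1).
\]
Internal moves preserve $B$, so $s_B(t)$ is nondecreasing in $t$.

Let $z$ be the pointwise infimum of the nonnegative excessive functions that are
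at least $s_B$ on each block $B$. The constant $1$ is such a function, and by
monotonicity so is $z$. Thus $z$ has a constant value $z_B$ on each block $B$. It
is an orbit: at MEC states an internal move gives equality, and at a transient
state a strict inequality would allow us to lower $z$.

\smallskip\noindent\emph{A rough bound.}
The orbit $y+e$ dominates $x_t$ for $t\ge t_0$, so $z\le y+e$. On a block $B$ we
have $z\ge s_B\ge y-e$. Lemma~\ref{lem:transient} with $W\to\infty$ extends
$z\ge y-e$ to all positions. Hence $\norm{x_t-z_t}\le2e$ for all $t\ge t_0$.

\smallskip\noindent\emph{The bound from above.}
For $t\in[t_1-W,t_1]$ and $(q,t\bmod r)\in B$, we have
$x_t(q)\le s_B(t)+e/4\le z_B+e/4$. Lemma~\ref{lem:transient} with $a=e/4$ and
$b=2e$ gives $x_{t_1}\le z_{t_1}+e/2$. By monotonicity this persists for all
$t\ge t_1$.

\smallskip\noindent\emph{The bound from below.}
Call $B$ \emph{tight} if $z_B=s_B$. Any other block has an \emph{exit}: a
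position with an external move under which the expectation of $z$ is $z_B$.
Otherwise $z$ could be lowered slightly on $B$ and stay excessive. Consider the
following strategy, run until a tight block is reached. At a transient state, it
plays a move that attains the maximum in $Fz$. In a block, it follows $P$ until a
fixed exit is reached, and then plays the external move of that exit. Under this
strategy $z$ is a martingale.

We bound the time to reach the exit. The chain induced by $P$ on a block is
irreducible, with stationary distribution $\nu(q,i)=\pi(q)p/r$. The mean return
time to a position $v$ is $1/\nu(v)$. So if $(v,v')$ is a heavy edge of the
block, the mean time from $v'$ to $v$ is at most $1/(\nu(v)P(v,v'))\le r/\theta$.
Summing along a heavy path of length at most $nr$ from the exit to the current
position bounds the mean time to the exit by $nr^2/\theta$. By
Lemma~\ref{lem:count}$(i)$, a tight block is therefore reached in expected time
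at most $U=H(1+nr^2/\theta)$.

Let $t\ge t_1+4U$, and run this strategy from $(q,t\bmod r)$ for at most $t-t_1$
steps. Under any strategy, $x$ evaluated at the current state and remaining time
is a supermartingale. In a tight block $B$ with remaining time $t'\ge t_1$, we
have $x_{t'}\ge s_B(t')\ge s_B=z_B$. No tight block is reached with probability
at most $\frac14$, and in that case $z-x\le2e$. Thus $z_t(q)-x_t(q)\le e/2$.

\smallskip
Finally, $t_1-t_0=O(n^{13}\eta^{-(m+g-2)})$ and $U=O(n^7r^2\eta^{-(m+g-2)})$.
Since $m+g-2\le n-1$, Lemma~\ref{lem:count}$(ii)$ shows that both quantities, and
also $r$, are $O(n^{13}\eta^{-(n-1)})$.\qed
\end{proof}

\begin{theorem}\label{thm:vi}
For every MDP and every $x_0\in[0,1]^Q$ there is an orbit $y$ such that
$\norm{F^tx_0-y_t}\le2^{-\lfloor t/L\rfloor}$ for all $t$, where
$L=O(n^{13}\eta^{-(n-1)})$.
\end{theorem}

\begin{proof}
Start from the constant orbit $\frac12$ and apply Lemma~\ref{lem:halve} $j$
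times. The resulting orbit is within $2^{-j-1}$ of $x_t$ for all $t\ge jL$. Hence
\begin{equation}\label{eq:cauchy}
\norm{x_s-x_t}\le2^{-j}\quad\text{whenever }s,t\ge jL\text{ and }s\equiv t\!\!\pmod r .
\end{equation}
So $x_t$ converges along each residue class. The limits form an orbit, by
continuity of $F$, and satisfy the stated bound.\qed
\end{proof}

\section{Approximate Eventually Synchronization}

From now on, $x_0$ is the indicator of $T$. By~\eqref{eq:cauchy} and $r\le L$,
\begin{equation}\label{eq:horizon}
\val-2^{-j}\ \le\ \max_{t<(j+1)L}x_t(q_0)\ \le\ \val\qquad\text{for all }j\ge0 .
\end{equation}

\subsection{Horizon and memory}

Inequality~\eqref{eq:horizon} bounds the horizon of an $\epsilon$-optimal
strategy, and hence its memory. The following examples nearly match it. The
second is a slowed-down version of an example in~\cite{DMS14}.

\begin{lemma}\label{lem:memory}
Let $n\ge4$, $0<\eta\le\frac12$ and $0<\epsilon<\frac12$. Among the MDPs with $n$
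states, least probability $\eta$ and value~$1$, there are:
\begin{enumerate}
\item a Markov chain for which every $\epsilon$-optimal horizon is at least
$\frac12\eta^{-(n-1)}\ln(1/\epsilon)$;
\item an MDP in which every $\epsilon$-optimal strategy, pure or randomized, has
memory size at least $\frac1{2n}\eta^{-(n-3)}\ln(1/\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take states $1,\dots,k+1$, with initial state~$1$. From $i\le k$, go to $i+1$
with probability $\eta$, and to $1$ otherwise. Each attempt from state~$1$ takes
at least one step and reaches $k+1$ with probability $\eta^k$. So $k+1$ is not
reached within $t$ steps with probability at least
$(1-\eta^k)^t\ge\exp(-2t\eta^k)$. This is at most $\epsilon$ only if
$t\ge\frac12\eta^{-k}\ln(1/\epsilon)$. For item~1, let $k=n-1$ and make $k+1$ an
absorbing target.

For item~2, let $k=n-3$. In state $k+1$ the player may wait or move to the
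target $q_T$, which leads to an absorbing $\sink$. The value is~$1$. A strategy
with $\mu$ modes yields a Markov chain with $n\mu$ states. Suppose it occupies
$q_T$ at time $t$ with probability at least $1-\epsilon>\frac12$. For each
$0\le i\le t$, some state of the chain then occupies $q_T$ exactly $i$ steps
later with probability greater than $\frac12$. These $t+1$ states are distinct,
because a run visits $q_T$ at most once. Hence $n\mu>t$, and the bound on $t$
applies.\qed
\end{proof}

\begin{theorem}\label{thm:memory}
For $\epsilon$-optimal eventually synchronizing in MDPs, with
$0<\epsilon<\frac12$:
\begin{enumerate}
\item (Horizon). A horizon $O(n^{13}\eta^{-(n-1)}\log(1/\epsilon))$ is
sufficient, and $\Omega(\eta^{-(n-1)}\log(1/\epsilon))$ may be necessary.
\item (Memory). Pure strategies with memory size
$O(n^{13}\eta^{-(n-1)}\log(1/\epsilon))$ are sufficient, and
$\Omega(n^{-1}\eta^{-(n-3)}\log(1/\epsilon))$ may be necessary even for
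randomized strategies.
\end{enumerate}
\end{theorem}

\subsection{Computing the deficit}

The deficit $d=1-\val$ can be far too small for fixed-point arithmetic in
polynomial space. We use the following bound of Doyen and van den
Bogaard~\cite[Theorem~1]{DB22}: \emph{either $d=0$ or $d\ge\eta^{(n+1)2^n}$.}
Since the convergence is geometric, an exponential horizon already resolves
deficits of this size.

\begin{lemma}\label{lem:pspace}
Given $\M,q_0,T$ and $k\ge1$, one can compute a floating-point number $\tilde d$
with $|\tilde d-d|\le2^{-k}d$, in space polynomial in $k$ and the size of $\M$.
\end{lemma}

\begin{proof}
Let $E=(n+1)2^n\lceil\log(1/\eta)\rceil$ and $\Delta=2^{-E}$, so that $d=0$ or
$d\ge\Delta$. Let $h=(k+E+3)L$, which has polynomially many bits. Put
$e_t=1-x_t$ and $d_h=\min_{t<h}e_t(q_0)$. By~\eqref{eq:horizon},
$d\le d_h\le d+2^{-k-2}\Delta$. The recurrence
\[
e_{t+1}(q)=\min_a\sum_{q'}\delta(q,a)(q')\,e_t(q')
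\]
involves only sums, products and minima of nonnegative numbers. Evaluate it in
floating point, with relative rounding error $2^{-b}$ for
$b=k+3+\lceil\log((n+1)h)\rceil$, keeping only the current vector and the running
minimum. Each iteration contributes a factor between $(1-2^{-b})^{n+1}$ and
$(1+2^{-b})^{n+1}$. So we obtain $d_h$ within a factor $1\pm2^{-k-2}$. Nonzero
numbers in the computation are at least $\eta^h/2$, so exponents have
polynomially many bits too.

If the result is below $\Delta/2$, then $d=0$, and we output $0$. Otherwise
$d\ge\Delta$, and the result is within a factor $1\pm2^{-k}$ of $d$.\qed
\end{proof}

\subsection{Hardness of approximation}

A \emph{game} consists of $N$ successive choices of bits, each assigned to the
player or to a fair coin, and a payoff $f:\{0,1\}^N\to[0,1]$. Extend $f$ to
shorter words by letting $f(b)$ be the maximum or the average of $f(b0)$ and
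$f(b1)$, according to who chooses next. The value of the game is $f$ of the empty
word.

We use the theorem that PSPACE has public-coin interactive proofs with perfect
completeness~\cite{Sha92,GS86,FGMSZ89}, in the following form. \emph{Fix a
language in PSPACE. From an input of length $\ell$, one can compute in polynomial
time a game whose payoff is given by a Boolean circuit, and whose value is $1$ if
the input is in the language and at most $1/\ell$ otherwise.} We fix a
PSPACE-complete language, assume $\ell\ge8$, and speak of positive and negative
instances.

We first replace the circuit by small automata. A \emph{layered automaton} is a
deterministic automaton that reads $b_N,\dots,b_1$ in this order. A state has
\emph{level} $j$ if $b_j,\dots,b_1$ remain to be read.

\begin{lemma}\label{lem:stream}
One can compute $N$, polynomial in $\ell$, such that for any $R\ge N\ell$ the
following can be built in time polynomial in $R$: a game with $N$ bits whose
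payoff is the fraction of $R$ given layered automata that accept. Its value is
$1$ on positive instances, and at most $2/\ell$ on negative ones.
\end{lemma}

\begin{proof}
Let the circuit have $s$ vertices of fan-in at most two, with the inputs first
and the output last, and let $N=s^2$. After the original game, the player
appends bits to obtain a word $u_1\cdots u_s$ with $u_i\in\{0,1\}^s$. Thus $u_1$
begins with the original choices. For each of the first $R$ primes $p$, one
automaton checks three things:
\begin{itemize}
\item all $u_i$, read as binary numbers, are congruent modulo $p$;
\item if vertex $i$ is a gate, then it is evaluated correctly in $u_i$;
\item the last bit of $u_s$ is $1$.
\end{itemize}
It stores its level, two residues and a bounded number of bits.

If the circuit accepts the original choices, the player repeats its evaluation
$s$ times, and all automata accept. Suppose it rejects. If all $u_i$ are equal,
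no automaton accepts. If two of them differ, their difference has at most $s$
prime divisors, so the payoff is at most $s/R\le1/\ell$.\qed
\end{proof}

\paragraph{Timers.}
For $S$ a power of two, a \emph{timer of scale $S$} tosses one fair coin per
step, and \emph{rings} at the first run of $\log S$ heads. It has $\log S$
states. Its ringing time $G$ satisfies $\Pr(G=i)\le1/S$ for every $i$, and has
mean $2S-2$. So for all integers $d\ge0$ and $w\ge1$,
\begin{equation}\label{eq:timer}
\Pr(d<G\le d+w)\le w/S,\qquad\Pr(G\ge w)\le2S/w .
\end{equation}
A \emph{pause} runs a timer and ends when it rings. In a \emph{window}, the
action \emph{stay} advances a timer by one step, and the action \emph{leave}
exits in one step. If the timer of a window rings, the run goes to an absorbing
$\sink$. Thus a pause forces the player to wait, and a window lets the player
wait for a limited time.

\begin{lemma}\label{lem:gap}
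From an instance of length $\ell$, one can build in polynomial time an MDP with
two actions, probabilities in $\{0,\frac12,1\}$ and a singleton target, and a
number $t^*$ in binary, such that $x_{t^*}(q_0)\ge1-2^{-\ell}$ on positive
instances and $\val\le4/\ell$ on negative ones.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:stream}, and let $K$ be the least power of two with
$K\ge14N2^\ell$. Put
\[
w_j=K^{4(N-j)+1}\quad(0\le j\le N),\qquad c_j=K^2w_j\quad(1\le j\le N).
\]
Let $R=2^\rho$ be the least power of two with $R\ge N\ell\log w_0$. It is
polynomial in $\ell$, and $\rho+2\le K$. Let $f$ be the game of
Lemma~\ref{lem:stream} for this $R$. Encode a word $b\in\{0,1\}^j$ by the time
\[
\pos(b)=\sum_{i\le j}(1+b_i)\,c_i .
\]
Distinct words of length $j\ge1$ have encodings at least $c_j$ apart.

A run of the MDP has two phases. In the first, the game is played, and the
choices are recorded in the remaining time. In the second, a random automaton
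reads them back. We describe the second phase first.

\smallskip\noindent\emph{Reading.}
The states of the $R$ automata are states of the MDP. The accepting states of
level~$0$ are merged into the target $q_T$, which leads to $\sink$. The other
states of level~$0$ are merged into $\sink$. In a state $u$ of level $j\ge1$, the
player chooses a bit $\beta$. Then $\rho$ coin tosses select one of the first $R$
primes $p$, and the run enters a window of scale $K^3w_j$. A counter keeps,
modulo $p$, the number $D$ of steps since $u$, including the step that leaves the
window. Leaving leads to the successor $u\cdot\beta$ in the automaton if
$D\equiv(1+\beta)c_j\pmod p$, and to $\sink$ otherwise. Note that $D$ is
$\rho+2$ plus the number of stays.

Say that $t$ is \emph{good} for $u$ if $t=\pos(b)$ for some $b\in\{0,1\}^j$ such
that $b_j\cdots b_1$ is accepted from $u$. With $\gamma=(\log w_0)/R+4/K$, we
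claim that
\begin{equation}\label{eq:read}
x_t(u)\ge1-2j/K\ \text{ if $t$ is good for $u$},\qquad
x_t(u)\le j\gamma\ \text{ otherwise.}
\end{equation}
This is clear for $j=0$. Let $j\ge1$. If $t=\pos(b)$ is good, the player chooses
$\beta=b_j$ and $D=(1+\beta)c_j$. By~\eqref{eq:timer} the timer rings with
probability at most $2/K$, and otherwise $u\cdot\beta$ is reached at a good time.

Suppose $t$ is not good, and fix $\beta$. It suffices to show that $u\cdot\beta$
is reached at a good time with probability at most $\gamma$. Reaching it with
$D\ge w_{j-1}$ takes at least $w_{j-1}/2$ stays, which has probability at most
$4/K$. By the spacing of the encodings, at most one value $0<D_0<w_{j-1}$ makes
$t-D_0$ good for $u\cdot\beta$. As $t$ is not good for $u$, the integer
$D_0-(1+\beta)c_j$ is nonzero. Its absolute value is less than $w_0$, so at most
$\log w_0$ of the $R$ primes allow the player to leave with $D=D_0$. This
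proves~\eqref{eq:read}.

\smallskip\noindent\emph{Playing.}
There are states $s_0,\dots,s_N$, with $q_0=s_0$. From $s_N$, the initial state
of one of the automata is selected by $\rho$ coin tosses. The passage from
$s_{j-1}$ to $s_j$ depends on who chooses bit $j$.
\begin{itemize}
\item If the player does, $s_{j-1}$ leads to a window of scale $K^3w_j$ with exit
$s_j$.
\item If the coin does, $s_{j-1}$ tosses a coin. Heads leads to a window of scale
$Kw_j$ with exit $s_j$. Tails leads to a pause of scale $Kw_j$, followed by a
window of scale $K^3w_j$ with exit $s_j$.
\end{itemize}
The duration $D$ of a passage is $2$ plus the number of stays plus the length of
the pause, if there is one.

Let $o_N=\rho$ and $o_{j-1}=o_j+2c_j+2$. For $|b|=j$, let
$I(b)=[\pos(b),\pos(b)+w_j]$. These intervals are disjoint for fixed $j$. Let
$f_j(t)=f(b)$ if $t\in I(b)$ with $|b|=j$, and $f_j(t)=0$ if there is no such
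$b$. We show by downward induction on $j$ that, for all $b\in\{0,1\}^j$ and all
$t$,
\begin{align}
x_{\pos(b)+o_j}(s_j)&\ge f(b)-\bigl(2N+3(N-j)\bigr)/K,\label{eq:complete}\\
x_t(s_j)&\le f_j(t)+N\gamma+10(N-j)/K.\label{eq:sound}
\end{align}
For $j=N$, both follow from~\eqref{eq:read} and $\rho\le w_N$. Assume them for
some $j\ge1$.

For~\eqref{eq:complete}, start in $s_{j-1}$ at time $\pos(b)+o_{j-1}$, where
$|b|=j-1$. Duration $D=2$ leads to time $\pos(b1)+o_j$, and duration $D=c_j+2$
leads to time $\pos(b0)+o_j$. If bit $j$ belongs to the player, either can be
achieved with failure probability at most $1/K$. If it belongs to the coin, the
player takes $D=2$ on heads and aims for $D=c_j+2$ on tails. The pause exceeds
$c_j$ with probability at most $2/K$, and the window fails with probability at
most $1/K$. This gives~\eqref{eq:complete} for $j-1$.

For~\eqref{eq:sound}, start in $s_{j-1}$ at any time $t$, under any strategy. We
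must show that the expectation of $f_j$ at the time of arrival in $s_j$, counted
as $0$ if there is no arrival, is at most $f_{j-1}(t)+10/K$. A passage with
$D\ge w_{j-1}/2$ needs a pause of at least $w_{j-1}/8$ steps or at least
$w_{j-1}/4$ stays. By~\eqref{eq:timer}, its probability is at most
$16/K^3+8/K\le9/K$. A shorter passage that ends in $I(b\beta)$ starts in $I(b)$,
since $I(b\beta)\subseteq[\pos(b),\pos(b)+3c_j]$ and $3c_j\le w_{j-1}/2$. This
settles the case where $t$ lies in no $I(b)$, and the case where bit $j$ belongs
to the player.

It remains to treat a coin, with $t\in I(b)$. For each $\beta$ there is an
integer $d\ge0$ such that arrival in $I(b\beta)$ requires $d\le D-2\le d+w_j$.
Let $G$ be the ringing time of a timer of scale $Kw_j$. On heads, the player must
survive $d$ stays, which has probability at most $\Pr(G>d)$. On tails, the pause
must end in time, which has probability at most $\Pr(G\le d+w_j)$. The two timers
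have the same scale, so arrival in $I(b\beta)$ has probability at most
\[
\tfrac12\bigl(\Pr(G>d)+\Pr(G\le d+w_j)\bigr)\le\tfrac12(1+1/K).
\]
The intervals $I(b0)$ and $I(b1)$ thus contribute at most $f(b)+1/K$, and all
others at most $9/K$. This proves~\eqref{eq:sound} for $j-1$.

\smallskip
Take $j=0$ and $t^*=o_0$. On positive instances,
$x_{t^*}(s_0)\ge1-5N/K\ge1-2^{-\ell}$. On negative instances,
\[
\val\le2/\ell+N(\log w_0)/R+14N/K\le4/\ell .
\]
All primes and all timers have polynomial size, and hence so has the MDP.\qed
\end{proof}

\paragraph{Remark.}
The reduction also supplies the horizon $t^*$. Together with the floating-point
iteration of Lemma~\ref{lem:pspace}, it shows that the gap problem for
$x_t(q_0)$, with $t$ given in binary, is PSPACE-complete. This complements the
EXPTIME-completeness of exact optimization in~\cite{BKNPS19}.

\subsection{Hardness at value one}

In Lemma~\ref{lem:gap} a little mass is lost even on positive instances. To avoid
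this, we send the mass of a ringing timer to a test that an honest player passes
surely. We use the following result of Chiu, Davida and Litow~\cite{CDL01}.
\emph{Let $\Pi$ be the product of the first $k$ primes. The binary expansion of
$t\bmod\Pi$ can be computed in logarithmic space from the residues of $t$ modulo
these primes.}

\begin{lemma}\label{lem:test}
Let $\Phi$ be a property of $t\bmod\Pi$ that is decided in logarithmic space from
its binary expansion and an auxiliary input. One can build in polynomial time a
gadget, the \emph{test} of $\Phi$, and a polynomially bounded number $S$, such
that on entering the test with remaining time $t$:
\begin{itemize}
\item if $\Phi$ holds and $t>S$, the player can ensure being in $q_T$ at time $0$;
\item if $\Phi$ fails, every strategy misses this goal with probability at least
$1/(4S)$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\cite{CDL01} and composition of logarithmic-space computations, $\Phi$ is
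decided by a branching program of polynomial size with $S$ layers, each vertex of
which queries one residue of $t$. In each layer the player announces the queried
residue, say modulo $p$. With probability $1-1/(2S)$ the program continues with
this answer. Otherwise the answer is checked: the run enters a cycle of length
$p$, which tracks what the remaining time would be modulo $p$ if the answer were
true. When this number is $1$, the player may move to $q_T$. As $q_T$ leads to
$\sink$, a true answer wins the check and a false answer loses it. If the program
accepts, the player may wait and move to $q_T$ at any time. If it rejects, the
run goes to $\sink$.

If $\Phi$ holds and $t>S$, true answers win surely. Suppose $\Phi$ fails, and take
a pure optimal strategy. The branch without checks has probability at least
$\frac12$. Either it ends in rejection, or it contains a false answer, which is
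reached and checked with probability at least $1/(4S)$.\qed
\end{proof}

\begin{lemma}\label{lem:one}
From an instance of length $\ell$, one can build in polynomial time an MDP with a
singleton target that is sure winning on positive instances, and has
$\val\le1-\ell^{-O(1)}$ on negative ones.
\end{lemma}

\begin{proof}
Start from the circuit game, and let the player append the values of all gates.
Let the payoff be $1$ if this is a correct accepting evaluation, and $0$
otherwise. The resulting game $f$, with $N$ bits, has value $1$ or at most
$\frac18$. Its payoff is computable in logarithmic space, given the circuit.

Let $K$ be the least power of two with $K\ge88N$, and now put
$c_j=K^{2(N-j+2)}$ for $1\le j\le N+1$. Define $\pos$ as before from these
weights, and let $J(b)=[\pos(b),\pos(b)+3c_{j+1}]$ for $|b|=j$. Then
$J(b\beta)\subseteq J(b)$. Let $\Pi\ge K^2c_1$ be a product of the first
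polynomially many primes. A time $t$ \emph{spells} $b$ if $t\bmod\Pi\in J(b)$.
Whether $t$ spells a word of length $j$, and which word, can be read from the
digits of $t\bmod\Pi$ in base $K^2$.

The intervals for words of length $j-1$, with their translates by multiples of
$\Pi$, have length $3c_j$ and are at least $K^2c_j/2$ apart. Hence:
\begin{quote}
$(*)$ If $t$ and $t'$ spell words of length $j-1$ and $|t-t'|<K^2c_j/2$, then the
words are equal and $|t-t'|\le3c_j$.
\end{quote}

The MDP has states $s_0,\dots,s_N$. A \emph{checkpoint} for a claim is a
transition that enters the test of the claim with probability $\xi=1/(8N+8)$, and
otherwise goes on. Claims refer to the remaining time just after the transition
in question. The initial state leads to $s_0$ through a checkpoint for ``the time
spells the empty word''. In $s_{j-1}$ the bit $\beta_j$ is chosen, by the player
or by a coin as in the game, and the run enters a window of scale $Kc_j$.
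\begin{itemize}
\item If the timer rings, the run enters the test of ``the time spells a word of
length $j-1$'', instead of $\sink$.
\item Leaving is a checkpoint for ``the time spells a word of length $j$ that
ends in $\beta_j$'', and goes on to $s_j$.
\end{itemize}
The state $s_N$ is the entry of the test of ``the time spells a word $b$ of
length $N$ with $f(b)=1$''. Let $S$ bound the parameters of all these tests.

On a positive instance, the player follows a winning strategy of the game. The
horizon is chosen so that $s_0$ is entered at time $3c_1$ plus a multiple of
$\Pi$ that exceeds $S$. The player leaves window $j$ so as to arrive at a time
congruent to $\pos(b)+3c_{j+1}$, where $b=\beta_1\cdots\beta_j$. This passage
takes $(2-\beta_j)c_j-3c_{j+1}\ge2$ steps, and all times during it spell
$\beta_1\cdots\beta_{j-1}$. So every test that is entered has a true claim, and
the MDP is sure winning.

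On a negative instance, fix a horizon and a strategy, with failure probability
$d$. Let the run continue past the horizon, with negative remaining times; a test
entered at such a time is lost. Think of the ringing time $G_j$ of window $j$ as
drawn in advance. Consider four events.
\begin{enumerate}
\item A test or a checkpoint is reached with a false claim. A test with a false
claim is entered with probability at most $4Sd$, and the first checkpoint with a
false claim enters its test with probability $\xi$. So this event has probability
at most $8Sd/\xi$.
\item Some checkpoint enters its test. This has probability at most $\frac18$.
\item For some $j$, $G_j\le3c_j$ or $G_j\ge K^2c_j/4$. By~\eqref{eq:timer}, this
has probability at most $11N/K\le\frac18$.
\item The run reaches $s_N$ and $f(\beta_1\cdots\beta_N)=1$. This has probability
at most the value of the game, so at most $\frac18$.
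\end{enumerate}
Suppose none of the first three occurs. We show by induction that $s_j$ is
entered at a time that spells $\beta_1\cdots\beta_j$. This holds for $j=0$. If
timer $j$ rang, more than $3c_j$ and fewer than $K^2c_j/2$ steps would have
passed since $s_{j-1}$, and by $(*)$ the claim tested would be false. So the
player leaves, fewer than $K^2c_j/2$ steps after $s_{j-1}$. The claim of the
checkpoint is true, so the time spells some word $b'\beta_j$, and $(*)$ gives
$b'=\beta_1\cdots\beta_{j-1}$. This completes the induction. The claim at $s_N$
is true as well, so the fourth event occurs.

Hence $1\le8Sd/\xi+\frac38$, and $d\ge\xi/(16S)$.\qed
\end{proof}

Adding unreachable states turns the gap of Lemma~\ref{lem:one} into
$n^{-\kappa}$ for any fixed $\kappa>0$. Together with Lemmas~\ref{lem:pspace}
and~\ref{lem:gap}, this gives the main theorem.

\begin{theorem}\label{thm:main}
For eventually synchronizing in MDPs:
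\begin{enumerate}
\item (Approximation). The deficit $1-\val$ is computable within relative error
$2^{-k}$, and hence the value within additive error $2^{-k}$, in space
polynomial in $k$ and the size of the MDP.
\item (Complexity). The gap problem is PSPACE-complete, and remains so for any
fixed $0<\lambda<\lambda'<1$. For some $\kappa>0$, it is PSPACE-hard to
distinguish $\val\ge1-2^{-n^\kappa}$ from $\val\le n^{-\kappa}$, even with two
actions, fair coins and a singleton target.
\item (Winning modes). For every $\kappa>0$, it is PSPACE-hard to distinguish
sure winning from $\val\le1-n^{-\kappa}$. So the sure, almost-sure and limit-sure
membership problems remain PSPACE-complete under this promise.
\end{enumerate}
\end{theorem}

The lower bounds in items~2 and~3 are incomparable. We do not know whether
distinguishing $\val=1$ from $\val\le\frac12$ is PSPACE-hard.

\end{document}
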